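# Exact Isgur–Wise relations and large-recoil scaling for $B\to(\pi,\rho,K,K^*)$ form factors in the dispersion quark model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the dispersion formulation of the light-cone quark model, the tensor form factors are known to be related to the vector and axial-vector ones as $m_b\to\infty$. We derive relations of this kind that are exact at finite quark masses and contain no integral over the wave functions. We also obtain two-sided bounds on $F_T/f_+$ and $T_1/V$ that depend neither on $q^2$ nor on the shape of the light-meson wave function. The existing spectral densities are shown to violate QCD scaling at large recoil, where they give $A_0(0)/T_1(0)\propto\sqrt{m_b}$. A new subtraction removes this defect. With it, all ten form factors have the tree-level structure required by QCD for heavy-to-heavy transitions through order $1/m_Q$, and for heavy-to-light transitions uniformly from small to maximal recoil.

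---

Extracting short-distance couplings from $B\to(\pi,\rho,K,K^*)\,l^+l^-$ requires the matrix elements of $V_\mu=\bar q\gamma_\mu b$, $A_\mu=\bar q\gamma_\mu\gamma_5b$ and $T_{\mu\nu}=\bar q\sigma_{\mu\nu}b$. Many observables depend only on their ratios, so relations among them are of particular interest. We use the conventions of Melikhov and Nikitin [1], with an initial meson $(M_1,p_1)$, a final meson $(M_2,p_2)$ and $q=p_1-p_2$:

$$
\begin{aligned}
\langle P|V_\mu|B\rangle&=f_1p_{1\mu}+f_2p_{2\mu},\\
\langle V|V_\mu|B\rangle&=2g\,\epsilon_{\mu\nu\alpha\beta}\epsilon^{*\nu}p_1^\alpha p_2^\beta,\\
\langle V|A_\mu|B\rangle&=i\,[f\epsilon^*_\mu+(\epsilon^*p_1)(a_1p_{1\mu}+a_2p_{2\mu})],\\
\langle P|T_{\mu\nu}|B\rangle&=-2is\,(p_{1\mu}p_{2\nu}-p_{1\nu}p_{2\mu}),\\
\langle V|T_{\mu\nu}|B\rangle&=i\epsilon^{*\alpha}[\epsilon_{\mu\nu\alpha\beta}(g_1p_1+g_2p_2)^\beta+h\,p_{1\alpha}\epsilon_{\mu\nu\beta\gamma}p_1^\beta p_2^\gamma].
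\end{aligned}\tag{1}
$$

Here $f_{1,2}=f_+\pm f_-$, and likewise for $a_{1,2}$ and $g_{1,2}$. It is convenient to replace $f$ and $a_2$ by

$$
e=f-2p_1p_2\,g,\qquad d=a_2+2g.\tag{2}
$$

The quark transition is $m_2\to m_1$, and the spectator has mass $m_3$. Apart from radiative corrections, QCD constrains the form factors in three limits.

**1. Both quarks heavy.** Let $\omega=p_1p_2/M_1M_2$, let $\bar\Lambda$ be the difference between the meson and heavy-quark masses, and put $Q=(m_1+m_2)^2-q^2$. When the chromomagnetic function $\chi_2$ vanishes, the expansion through order $1/m_Q$ [2–4] can be written as

$$
\begin{aligned}
2\sqrt{m_1m_2}\,s&=\xi+\Big(\frac1{m_1}+\frac1{m_2}\Big)(\rho_1-\xi_3),\\
2\sqrt{m_1m_2}\,g&=\xi+\frac{\rho_2}{m_1}+\frac{\rho_1-\xi_3}{m_2},
\end{aligned}\tag{3}
$$

$$
f_{1,2}=2(m_{1,2}+\varkappa)s,\quad g_1=-2m_1g,\quad g_2=-2(m_2+\varkappa)g,\quad e=2m_1(m_2+\varkappa)g,\tag{4}
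$$

$$
h=a_1/m_1=d/m_2=2(2\bar\Lambda+\varkappa)\,g/Q.\tag{5}
$$

The functions $\xi,\xi_3,\rho_1,\rho_2$ depend only on $\omega$, and $\varkappa=2\xi_3/\xi$. They satisfy $\xi(1)=1$ and $\rho_1(1)=\rho_2(1)=0$. The quantities in (5) are themselves $1/m_Q$ effects and are needed only at leading order.

**2. Heavy initial quark and light final quark.** At small recoil the Isgur–Wise relations [5] hold to leading order in $1/m_2$:

$$
f_2=2M_1s,\qquad g_2=-2M_1g,\qquad e=-M_1g_1,\qquad d=M_1h.\tag{6}
$$

**3. Light final meson of large energy.** Put $E_2=p_1p_2/M_1$ and $\Delta=M_1^2-M_2^2$, and introduce the usual combinations

$$
\begin{gathered}
F_0=f_++q^2f_-/\Delta,\qquad (F_T,V,A_2)=(M_1+M_2)(s,\,g,\,-a_+),\\
A_1=f/(M_1+M_2),\qquad 2M_2A_0=f+\Delta a_++q^2a_-,\\
T_1=-g_+,\qquad T_2=-g_+-q^2g_-/\Delta,\qquad T_3=g_--\Delta h/2 .
\end{gathered}
$$

Charles et al. [6] found that only three functions survive, each scaling as $\sqrt{M_1}/E_2^2$ (see also [7]):

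$$
\begin{gathered}
f_+=\frac{M_1}{2E_2}F_0=\frac{M_1F_T}{M_1+M_2}=\xi_P,\\
T_1=\frac{M_1}{2E_2}T_2=\frac{M_1V}{M_1+M_2}=\frac{M_1+M_2}{2E_2}A_1=\xi_\perp,\\
A_0=L_A=L_T=\xi_\parallel ,
\end{gathered}\tag{7}
$$

where

$$
L_A=\frac{E_2}{M_2}\Big[\frac{M_1+M_2}{2E_2}A_1-\frac{M_1-M_2}{M_1}A_2\Big],\qquad
L_T=\frac{E_2}{M_2}\Big[\frac{M_1}{2E_2}T_2-T_3\Big].
$$

All these statements are asymptotic. In QCD the corrections to (6) involve new matrix elements of operators with derivatives [8]. Stech [9] and Soares [10] derived further relations in the constituent picture by approximating the internal motion of the quarks. The relations (7) have been reproduced asymptotically in Bakamjian–Thomas models, which become covariant in that limit [11], and in the quasipotential model [12].

The dispersion formulation [13] of the light-cone quark model [14] gives invariant form factors at any masses. Ref. [1] supplied all ten spectral densities and verified (6) and the leading heavy-to-heavy limit. Melikhov [3] then added subtractions to reproduce the $1/m_Q$ terms, and the model was applied in [15,16]. We obtain three further results:

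- finite-mass replacements for (6), namely the identities (20), (21) and the bounds (23);
- a proof that the densities of both [1] and [3] violate the large-recoil scaling law, Eq. (32);
- a subtraction, Eq. (14), that satisfies all of (3)–(7), with errors controlled uniformly in the recoil.

We start from the representation of [1] at $q^2<0$, with pointlike constituent quarks. Each form factor is an average of its spectral density,

$$
\langle X\rangle=\frac1{16\pi^2}\int\frac{ds_1\,ds_2}{\lambda^{1/2}(s_1,s_2,q^2)}\,\varphi_1(s_1)\,\varphi_2(s_2)\,X .\tag{8}
$$

Here $\lambda$ is the triangle function and $\varphi_i=G_i/(s_i-M_i^2)$ are the wave functions. The quark pairs have momenta $\tilde p_i$, with $\tilde p_i^2=s_i$ and $\tilde p_1-\tilde p_2=q$. The integral covers the region where all three quarks can be on shell.

We take $m_2\ge m_1>0$ and $m_3>0$. We assume that $\varphi_1$ and its derivatives decrease faster than any power. We also assume that $\varphi_2$ is analytic and polynomially bounded in a sector around the ray $s_2\ge(m_1+m_3)^2$, including a neighbourhood of its end point. The Gaussian functions of [1] have these properties.

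Let $k$ be the projection of the spectator momentum on the plane of $\tilde p_1$ and $\tilde p_2$. Let $\kappa=k^2-m_3^2$ be its squared transverse momentum, which is $-2\beta$ in the notation of [1]. The coefficients $\alpha$ of [1] are defined in this plane by

$$
k^\mu=\sum_i\alpha_i\tilde p_i^\mu,\qquad k^\mu k^\nu=\sum_{i,j}\alpha_{ij}\tilde p_i^\mu\tilde p_j^\nu-\tfrac12\kappa\,g^{\mu\nu}.\tag{9}
$$

We abbreviate

$$
\begin{gathered}
\mu_{1,2}=m_{1,2}-m_3,\qquad \mu_+=m_1+m_3,\qquad \Sigma=s_1+s_2-q^2,\\
B=\frac1{\sqrt{s_2}+\mu_+},\qquad D=m_3+\mu_2\alpha_1+\mu_1\alpha_2,\qquad W=m_3\alpha_1+\mu_2\alpha_{11},\\
C_1=s_2-\mu_+^2,\qquad C_2=s_1-\mu_2^2,\qquad C_3=-\Sigma-2\mu_2\mu_+ .
\end{gathered}
$$

For $S$-wave mesons the unsubtracted densities of [1] then read

$$
\begin{aligned}
&\tilde s=2D,\qquad \tilde g=2D+2B\kappa,\\
&\tilde f_1=4[\mu_1D+(s_2-\mu_1^2)\alpha_2],\qquad \tilde f_2=4[\mu_2D+C_2\alpha_1],\\
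&\tilde g_1=-\tilde f_1+4\kappa-4B\mu_+\kappa,\qquad \tilde g_2=-\tilde f_2-4B\mu_2\kappa,\\
&\tilde a_1=8W+4B(C_1\alpha_1+C_3\alpha_{11}),\\
&\tilde a_2=-4D+8\mu_2\alpha_{12}+4B(C_2\alpha_1+C_3\alpha_{12}),\\
&\tilde h=8\alpha_{12}+8B(W-\mu_+\alpha_{12}),\\
&\tilde f_D=2[m_3\Sigma+\mu_2s_2+\mu_1s_1-(m_1+m_2)\mu_1\mu_2]-4\mu_2\kappa-2BC_3\kappa .
\end{aligned}\tag{10}
$$

We keep the subtraction for $f$ used in [1,3], which amounts to $e=\langle\tilde e\rangle$ with $\tilde e=\tilde f_D-\Sigma\tilde g$.

These densities are not independent. Put

$$
u_1=2k\tilde p_1=C_2-2m_3\mu_2,\qquad u_2=2k\tilde p_2=C_1+2m_3\mu_+=s_2-\mu_1^2-2m_3\mu_1 .
$$

Contracting (9) with the momenta gives

$$
\begin{gathered}
u_1=2s_1\alpha_1+\Sigma\alpha_2,\qquad u_2=\Sigma\alpha_1+2s_2\alpha_2,\qquad u_1\alpha_1+u_2\alpha_2=2m_3^2+2\kappa,\\
u_1\alpha_1+\kappa=2s_1\alpha_{11}+\Sigma\alpha_{12},\qquad u_2\alpha_1=\Sigma\alpha_{11}+2s_2\alpha_{12}.
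\end{gathered}\tag{11}
$$

The first line of (11) implies

$$
\begin{gathered}
C_2\alpha_1+(s_2-\mu_1^2)\alpha_2=2m_3D+2\kappa,\\
\tilde e=4[m_3\mu_1\mu_2+\mu_1s_1\alpha_1+\mu_2s_2\alpha_2-\mu_2\kappa+B\mu_2\mu_+\kappa].
\end{gathered}\tag{12}
$$

The second line implies

$$
\begin{gathered}
C_1\alpha_1+C_3\alpha_{11}=2(s_2\alpha_{12}-\mu_+W),\\
C_2\alpha_1+C_3\alpha_{12}+\kappa=2(C_2\alpha_{11}+\mu_2W-\mu_2\mu_+\alpha_{12}).
\end{gathered}
$$

Insert these in (10) and use $1-B\mu_+=B\sqrt{s_2}$. With $\tilde N=4C_2\alpha_1$ and $\tilde d=\tilde a_2+2\tilde g$, we find without approximation

$$
\begin{gathered}
\tilde f_2=2\mu_2\tilde s+\tilde N,\qquad \tilde g_2=-2\mu_2\tilde g-\tilde N,\qquad \tilde e=-\mu_2\tilde g_1+\mu_1\tilde N,\\
\tilde f_+=(m_1+m_2)\tilde s+4\kappa,\qquad -\tilde g_+=(m_1+m_2)\tilde g+2\kappa,\\
\tilde h=8B(W+\sqrt{s_2}\,\alpha_{12}),\qquad \tilde a_1=\sqrt{s_2}\,\tilde h,\qquad \tilde d=\mu_2\tilde h+8BC_2\alpha_{11}.
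\end{gathered}\tag{13}
$$

We leave the seven form factors $f_\pm,s,g,f,g_\pm$ as they are in [1,3]. For the other three we set, with $r=M_2/\sqrt{s_2}$,

$$
\boxed{\;h=\Big\langle r\tilde h+\frac{2(1-r)}{Q}\,\tilde g_1\Big\rangle,\qquad a_1=M_2h,\qquad d=\mu_2h+8\langle rBC_2\alpha_{11}\rangle.\;}\tag{14}
$$

By the last line of (13), these densities differ from the unsubtracted ones by terms proportional to $s_2-M_2^2$. They are therefore subtractions in the same sense as those of [1,3]. As in [3], the only added denominator in $q^2$ vanishes at the quark threshold, above the decay region.

The continuation of (8) to $q^2>0$ is usually written as a normal term plus an anomalous term, whose integrand is singular at $\lambda=0$ [13,17]. A complex transverse contour can also be used [18]. For inequalities and uniform estimates we need a real, regular form. We obtain it by trading tensor numerators for derivatives, an idea familiar from dimension-shift formulae for Feynman integrals [19].

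In two-dimensional Minkowski space take

$$
\bar k_2=m_2(1,0),\qquad \bar k_1=m_1(\cosh\eta,\sinh\eta),\qquad
\cosh\eta=\bar\omega\equiv\frac{m_1^2+m_2^2-q^2}{2m_1m_2}.
$$

For a two-vector $\ell$ define

$$
\tilde p_1=\bar k_2+\ell,\qquad \tilde p_2=\bar k_1+\ell,\qquad K=\ell^2-m_3^2,\qquad
\int_\ell\equiv\int_{K\ge0,\ \ell^0>0}\frac{d^2\ell}{8\pi^2}.\tag{15}
$$

Let $w(s_1,s_2)$ be any of the coefficient functions above, and write $\Phi=w\varphi_1\varphi_2$ and $\partial_i=\partial/\partial s_i$. Then for all $q^2\le(m_2-m_1)^2$,

$$
\begin{gathered}
\langle w\rangle=\int_\ell\Phi,\qquad \langle w\alpha_i\rangle=-\int_\ell K\,\partial_i\Phi,\qquad
\langle w\alpha_{ij}\rangle=\frac12\int_\ell K^2\,\partial_i\partial_j\Phi,\\
\langle w\kappa\rangle=\int_\ell\Big[K\Phi+\frac12K^2(\partial_1+\partial_2)\Phi\Big].
\end{gathered}\tag{16}
$$

To prove this, first take $q^2<0$ and the frame $q^0=0$, with $q$ and $\tilde p_i$ along the $z$ axis. Both pairs have the same energy $p_0$, and $\lambda^{1/2}=2p_0\sqrt{-q^2}$. The mass-shell conditions of the active quarks fix the component $k_1^z$ of the final quark momentum independently of $s_1,s_2$. In this frame $\bar k_1=(\varepsilon,k_1^z)$, with $\varepsilon^2=m_1^2+(k_1^z)^2$, and $\bar k_2=\bar k_1+q$. Energy conservation reads

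$$
p_0=\sqrt{\varepsilon^2+\kappa}+\sqrt{m_3^2+\ell_z^2+\kappa}.
$$

The spectral region $\kappa\ge0$ is therefore the region in (15). The Jacobian is $ds_1ds_2=2\lambda^{1/2}d^2\ell$, which proves the first formula.

Now put $U=K/p_0$ and $Y=K^2/2p_0$. The mass-shell condition of the spectator gives $U=2(k_1^0-\varepsilon)$. Hence $k=\ell-(U/2,0)$ and $\kappa=U(p_0-k^0-U/4)$. Differentiating $p_0U=\ell^2-m_3^2$ with respect to $\ell$, we obtain

$$
\frac12\partial^\mu U=\frac{k^\mu}{p_0},\qquad
\frac14\partial^\mu\partial^\nu Y=\frac{k^\mu k^\nu}{p_0}+\frac12g^{\mu\nu}U,\qquad
\kappa=K-\frac12\frac{\partial Y}{\partial p_0}.\tag{17}
$$

The chain rule is $\frac12\partial^\mu=\tilde p_1^\mu\partial_1+\tilde p_2^\mu\partial_2$. Comparison of (17) with (9) then gives

$$
\frac{\alpha_i}{p_0}=\partial_iU,\qquad \frac{\alpha_{ij}}{p_0}=\partial_i\partial_jY,\qquad \frac\kappa{p_0}=U-(\partial_1+\partial_2)Y .\tag{18}
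$$

Integration by parts in (8) yields (16). There are no boundary terms, since $U$, $Y$ and the gradient of $Y$ vanish at $K=0$.

Finally, the integration region in (15) does not depend on $\eta$. A small imaginary part of $\eta$ leaves $s_1$ unchanged and keeps $s_2$ inside the sector of analyticity of $\varphi_2$. The integrals (16) are thus analytic and even in $\eta$ near the real axis. They give the continuation up to and including $q^2=(m_2-m_1)^2$. In particular, the identities (11)–(13) remain valid there under the average.

**1. Finite quark masses.** Eliminating $N=\langle\tilde N\rangle$ from the first line of (13) gives

$$
N=f_2-2\mu_2s=-g_2-2\mu_2g,\tag{19}
$$

where the two expressions refer to the pseudoscalar and the vector final state, respectively. The vector one yields

$$
\boxed{\;f=2p_1p_2\,g-\mu_2(g_++g_-)-\mu_1(g_+-g_-)-2\mu_1\mu_2\,g.\;}\tag{20}
$$

This is an exact linear relation among $V$, $A_1$, $T_1$ and $T_2$, valid for any wave functions and any $q^2$ in the region. Its heavy-to-heavy approximation, $f\simeq2p_1p_2\,g-m_1g_2$, was noticed in [3]. For $B\to\rho$ one has $\mu_1=0$. The third relation in (6) then holds to all orders in $1/m_b$ once $M_1$ is replaced by $m_b-m_u$.

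Suppose next that the pseudoscalar and vector final mesons share a radial wave function, as in three of the four parameter sets of [1]. Then $N$ and $\langle\kappa\rangle$ are common to both transitions. The first two lines of (13) give

$$
g_1=-2\mu_+g-4\langle\kappa\rangle+N,\qquad e=2\mu_2\mu_+g+4\mu_2\langle\kappa\rangle-(m_2-m_1)N.
$$

Substituting $4\langle\kappa\rangle=f_+-(m_1+m_2)s$ and (19), we arrive at

$$
\boxed{\begin{aligned}
\mu_2(m_2-3m_1)\,s&=(m_2-m_1)f_2-\mu_2f_++e-2\mu_2\mu_+\,g,\\
g_2&=-f_2+2\mu_2(s-g),\\
-g_+&=\tfrac12f_++(m_1+m_2)\big(g-\tfrac12s\big).
\end{aligned}}\tag{21}
$$

For $m_2\ne3m_1$, the tensor form factors $s,g_+,g_-$ are thus fixed exactly by $f_\pm,f,g$ at the same $q^2$. Equations (20) and (21) do not use our subtraction and apply equally to the form factors of [1,3,15]. With (14), the remaining tensor form factor is $h=a_1/M_2$.

When the two radial wave functions differ, two-sided bounds are available. Let $m_2>m_1\ge m_3$, and let $\varphi_1$ and $\varphi_2$ be positive and nonincreasing. Define a constant that depends on the initial meson only,

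$$
\frac1{\Lambda_B}=\inf_{s_1>(m_2+m_3)^2}\left[\frac{m_3}{(\sqrt{s_1}-m_2)^2-m_3^2}-\mu_2\,\frac{\varphi_1'(s_1)}{\varphi_1(s_1)}\right].\tag{22}
$$

Then throughout $0\le q^2\le(m_2-m_1)^2$,

$$
\boxed{\;0<\frac{f_+}{s}-(m_1+m_2)\le2\Lambda_B,\qquad 0<\frac{T_1}{g}-(m_1+m_2)\le\Lambda_B.\;}\tag{23}
$$

For the lower bounds, note that $\tilde p_2^\mu/s_2$ has zero divergence in two dimensions. The identity $\int_\ell\partial_\mu(K^2\Phi\,\tilde p_2^\mu/s_2)=0$ removes $\partial_2\Phi$ from the last formula of (16) and leaves

$$
\langle w\kappa\rangle=\int_\ell\frac1{s_2}\Big[K\,(\bar k_1\tilde p_2)\,\Phi-\frac12K^2\,(q\tilde p_2)\,\partial_1\Phi\Big].\tag{24}
$$

In the stated interval $q=\bar k_2-\bar k_1$ lies in the closed forward cone, so $q\tilde p_2\ge0$. Hence $\langle\kappa\rangle>0$ and $\langle B\kappa\rangle>0$. By (16) also $\langle D\rangle>0$, and therefore $g>2\langle D\rangle>0$. The second line of (13) now gives the lower bounds.

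For the upper bounds, the inequality $\sqrt{s_1}\ge m_2+\sqrt{\ell^2}$ implies $K\le(\sqrt{s_1}-m_2)^2-m_3^2$. Using $\mu_1\langle\alpha_2\rangle\ge0$, then (22), and then (16), we find

$$
\langle D\rangle\ \ge\ \int_\ell(m_3\varphi_1-\mu_2K\varphi_1')\,\varphi_2\ \ge\ \frac1{\Lambda_B}\int_\ell K\varphi_1\varphi_2\ \ge\ \frac{\langle\kappa\rangle}{\Lambda_B}.
$$

This completes the proof of (23). Equation (20) transfers the bound on $g_+$ to $g_-$.

**2. Heavy-to-heavy quark transition.** We now check that (14) preserves the expansion (3)–(5). For the seven unchanged form factors this is a result of [3], which (13) makes short to verify. A heavy meson is described by

$$
\varphi=m_Q^{-1/2}\big[\chi(t)+\chi^{(1)}(t)/m_Q+O(m_Q^{-2})\big],\qquad t=\frac{\tilde p^2-m_Q^2}{2m_Q}.\tag{25}
$$

All terms and their derivatives decrease rapidly in $t$, and $\chi$ is positive and decreasing. The correction $\chi^{(1)}$ may depend on the meson spin.

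At leading order $t_1=\bar k_2\ell/m_2$ and $t_2=\bar k_1\ell/m_1$. The integrals (16) are then symmetric under $t_1\leftrightarrow t_2$, $m_2\alpha_1\leftrightarrow m_1\alpha_2$. At this order define

$$
\xi=4\sqrt{m_1m_2}\,\langle D\rangle,\qquad \xi_3=2\sqrt{m_1m_2}\,\langle\kappa\rangle,
$$

so that $\varkappa=\langle\kappa\rangle/\langle D\rangle$. The symmetry and the first identity in (12) give $N=2(m_3+\varkappa)s$. Inserting this in the first two lines of (13) gives all the relations (4).

To find $h$, use $u_1\simeq2m_2t_1$, $u_2\simeq2m_1t_2$ and $\Sigma+2m_1m_2\simeq Q$ in (11). Under the average,

$$
\begin{gathered}
Q(D-m_3)\simeq2m_1m_2(t_1+t_2),\\
Q(m_2\alpha_{11}+m_1\alpha_{12})\simeq2m_1m_2(t_1+t_2)\alpha_1+m_1\kappa .
\end{gathered}
$$

Also $\tilde h\simeq(4/m_1)(m_3\alpha_1+m_2\alpha_{11}+m_1\alpha_{12})$. In a symmetric average $m_2\alpha_1$ may be replaced by $(D-m_3)/2$. Therefore

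$$
Q\langle r\tilde h\rangle\simeq4\langle(t_1+t_2)D\rangle+4\langle\kappa\rangle=8\langle t_2D\rangle+4\langle\kappa\rangle .
$$

Since $1-r\simeq(t_2-\bar\Lambda)/m_1$ and $\tilde g_1\simeq-4m_1D$, the second term of (14) adds $8\langle(\bar\Lambda-t_2)D\rangle$ to $Qh$. Thus

$$
Qh\simeq8\bar\Lambda\langle D\rangle+4\langle\kappa\rangle\simeq2(2\bar\Lambda+\varkappa)g .\tag{26}
$$

The last term of $d$ in (14) is smaller than $\mu_2h$ by $1/m_Q$, so (5) follows.

It remains to check (3). The form factor $s=2\langle D\rangle$ is symmetric under exchange of the two mesons. At first order, $g$ differs from it only by terms proportional to $1/m_1$. Together with $\bar\omega\simeq\omega+\bar\Lambda(\omega-1)(1/m_1+1/m_2)$, this gives the form (3) and defines $\rho_{1,2}$.

For the normalization take $m_1=m_2=m$ and $q^2=0$. There $\langle4mD+4\kappa\rangle$ is the scalar product in which the wave functions have unit norm [3,13]. For identical pseudoscalar mesons it equals $2(m+\varkappa)s\simeq\xi(1)+2\rho_1(1)/m$. Hence $\xi(1)=1$ and $\rho_1(1)=0$. With a vector final state it equals $(2m+\varkappa)g\simeq1+\rho_2(1)/m$. The scalar product of two real unit vectors differing by $O(1/m)$ is $1+O(1/m^2)$, so $\rho_2(1)=0$.

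**3. Heavy-to-light quark transition.** Let $m_2\to\infty$ with $M_1-m_2=O(1)$ and $\varphi_1$ as in (25). Keep $m_1$, $m_3$, $M_2$ and $\varphi_2$ fixed, and assume that in its sector of analyticity

$$
\varphi_2(s_2)=c\,s_2^{-2}+O(s_2^{-5/2}),\qquad c\ne0.\tag{27}
$$

This tail corresponds to a distribution amplitude that vanishes linearly at the end points, the behaviour on which the scaling law of [6] rests. For a Gaussian $c=0$. The upper estimates below then remain true, but the $1/E_2^2$ term is absent.

Let $E=m_1\bar\omega$ be the energy of the final quark, so that $E_2=E+O(1)$ and $Q=2m_2(E+m_1)$. Put

$$
Z=\sqrt{m_2}/E^2 .
$$

All estimates are uniform in $m_1\le E\le(m_1^2+m_2^2)/2m_2$, that is, in $0\le q^2\le(m_2-m_1)^2$.

With $\ell_\pm=\ell^0\pm\ell^z$ we have $K=\ell_+\ell_--m_3^2$ and

$$
t_1=\ell^0+\frac{\ell^2}{2m_2},\qquad s_2=m_1^2+\ell^2+m_1e^{\eta}\ell_-+m_1e^{-\eta}\ell_+ .
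$$

In the integration region $\ell_-\ge m_3^2/2\ell^0$, and $E\le m_1e^\eta\le2E$. Both $s_2/E$ and $E/s_2$ are therefore bounded by fixed polynomials in $\ell^0$. Such polynomials are harmless, because $t_1\ge\ell^0$ and $\varphi_1$ decreases rapidly.

In (16) we may thus count $s_2\sim E$, $C_2\sim m_2$ and $K\sim1$. Each derivative $\partial_1$ costs $1/m_2$. By Cauchy's estimate, each derivative $\partial_2$ costs $1/E$. Applied to (10), (13) and (14), this counting gives

$$
s,\ g,\ f_1,\ g_1,\ N=O\Big(\frac Z{m_2}\Big),\qquad h,\ a_1,\ d-\mu_2h=O\Big(\frac{Z}{m_2^2E}\Big).\tag{28}
$$

The terms in the first three relations (6) are of order $Z$, and by (13) these relations are violated by $O(Z/m_2)$. The terms in the fourth are of order $Z/m_2E$, and it is violated by $O(Z/m_2^2E)$. Each violation is thus suppressed by $1/m_2$ at every recoil.

Now let $E$ be large. We have

$$
\Delta F_0=(p_1q)f_1+(p_2q)f_2,\qquad \Delta T_2=-(p_1q)g_1-(p_2q)g_2,\qquad f=2M_1E_2g+e .
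$$

By (13) and (28), all entries in the first line of (7) equal $M_1s+O(Z/E)$. All entries in the second line equal $M_1g+O(Z/E)$. For the third line, the definitions give exactly

$$
\begin{aligned}
2M_2A_0&=e+M_1E_2d+(p_1q)a_1+M_2^2(2g-d),\\
2M_2L_A&=e+M_1E_2d+\frac{E_2}{M_1}\big[\Delta a_1+M_2^2(2g-d)\big],\\
2M_2L_T&=-M_1g_1+E_2\Delta h-\frac{2M_2^2(M_1-E_2)}{\Delta}\,g_- .
\end{aligned}\tag{29}
$$

By (13) and (28), each right-hand side is $e+M_1E_2d+O(Z/E)$. Thus all the relations (7) hold with errors $O(Z/E)$. Since $2M_1E_2/Q=1+O(1/E)$, the second term of (14) cancels the leading part of $e$, and

$$
e+M_1E_2d=\mu_2\big\langle r\,(M_1E_2\tilde h-\tilde g_1)\big\rangle+O(Z/E).
$$

To find the three functions, replace $s_2$ by $2E\ell_-$, $t_1$ by $\ell^0$, $B$ by $s_2^{-1/2}$ and $\varphi_2$ by its tail. By the counting above, the relative error is $O(E^{-1/2})$. The operator $m_2\partial_1$ becomes $\partial/\partial\ell_+$ acting on $\chi(\ell^0)$. Integration by parts in $\ell_+$ then turns $m_2\alpha_1$ into $\ell_-$ and $m_2^2\alpha_{11}$ into $\ell_-^2$. Under the average,

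$$
D\to m_3+\ell_-,\qquad m_2\tilde h\to\frac{8\ell_-(m_3+\ell_-)}{\sqrt{s_2}}=\frac{4\sqrt{s_2}}{E}\,(m_3+\ell_-).\tag{30}
$$

The terms $\langle B\kappa\rangle$ and $\langle r\tilde g_1\rangle$ are suppressed by $E^{-1/2}$. All three functions therefore tend to $2M_1\langle D\rangle$:

$$
\boxed{\;\xi_P,\ \xi_\perp,\ \xi_\parallel=\frac{cJ_2}{2}\,\frac{\sqrt{m_2}}{E^2}\,\big[1+O(E^{-1/2})\big],\qquad
J_p=\int_\ell\frac{m_3+\ell_-}{\ell_-^{\,p}}\,\chi(\ell^0)>0.\;}\tag{31}
$$

Here $c$ belongs to the final meson in question. This is the scaling law of [6]. In addition $\xi_\parallel/\xi_\perp\to1$ and $\xi_\perp/\xi_P\to c_V/c_P$. The reduction to one function for each final meson, proposed in [9,10], is obtained here with the internal motion of the quarks retained.

The same calculation shows where the earlier densities fail. In [1] the form factors $a_1$ and $d$ are unsubtracted. Then $a_1=O(Z/m_2^2)$, while (30) gives $d\simeq4\langle\sqrt{s_2}\,D\rangle/E$. From $2(g+a_+)=a_1+d$ and (29),

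$$
1-\frac{A_2}{V}=\gamma\,\frac{J_{3/2}}{J_2}\sqrt{\frac2E}+O\Big(\frac1E\Big),\qquad
\frac{A_0}{T_1}=\gamma\,\frac{J_{3/2}}{J_2}\,\frac{\sqrt{2E}}{M_2}+O(1),\tag{32}
$$

with $\gamma=1$. The subtraction of [3] adds to $\tilde a_2$ the term

$$
\frac{\tilde g}{2m_1(\bar\omega+1)}\Big(\frac{M_1^2-s_1}{\sqrt{s_1}}+\frac{M_2^2-s_2}{\sqrt{s_2}}\Big)\ \to\ -\frac{\sqrt{s_2}\,D}{E},
$$

and it adds $m_1/m_2$ times this term to $\tilde a_1$. It removes only a quarter of the excess, giving (32) with $\gamma=3/4$. In both versions $A_0(0)/T_1(0)$ grows as $\sqrt{m_2}$, whereas (31) gives the limit 1.

No redefinition of $f$ alone can repair this. At $q^2=0$,

$$
2M_2A_0=(f-\Delta g)+\Delta(g+a_+),
$$

and by (32) the last term is of order $m_2^{3/2}g$. Either $A_0$ has the wrong scaling, or the relation between $A_1$ and $V$ acquires a correction of order $m_2^{-1/2}$ instead of $1/m_2$. Under the assumption (27), this applies to every version of the light-cone model that keeps the standard overlaps [14] for $g$ and $a_+$.

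The finite-mass results can be compared with published numbers. Table 1 uses the $B\to K,K^*$ form factors at $q^2=0$ from Table II of [15]. They were calculated with $m_u=0.22$, $m_s=0.42$ and $m_b=5.0$ GeV and without one-gluon exchange, so that (21) applies. The remaining inputs are $f_+=0.33$, $f_-=-0.27$ and $g=0.063\ \mathrm{GeV}^{-1}$, and we take $M_B=5.28$ and $M_{K^*}=0.892$ GeV. The differences lie within the rounding of the inputs. The same numbers give $f_+/s\simeq5.8$ GeV and $T_1/g\simeq5.6$ GeV, above the lower bound $m_b+m_s=5.42$ GeV.

**Table 1.** Values published in [15], and the values obtained by inserting the other published entries in (20) and (21).

| | $f$ (GeV) | $s$ (GeV$^{-1}$) | $g_+$ | $g_+-g_-$ |
|---|---|---|---|---|
| Ref. [15] | 2.01 | 0.057 | −0.354 | −0.667 |
| Eqs. (20), (21) | 2.02 | 0.055 | −0.352 | −0.657 |

The window (23) is narrow for realistic parameters. As $m_2\to\infty$, the Gaussian function of [1] becomes $\varphi_1\propto\sqrt{t/(t+m_3)}\,\exp(-t^2/2\beta_B^2)$, which is nonincreasing for $\beta_B\le2m_3$. The bracket in (22) is then at least $3m_3/4t^2+t/2\beta_B^2$. In this limit

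$$
\Lambda_B\le\frac43\Big(\frac{\beta_B^4}{3m_3}\Big)^{1/3}.
$$

For $m_3=0.35$ GeV and $\beta_B=0.4$ GeV (Set 1 of [1]) this is about $0.4$ GeV. The allowed interval for $T_1/V$ is then about 8% wide, for every positive nonincreasing wave function of the light meson.

All the results above are statements within the quark model with pointlike constituents. They do not include radiative corrections, and they do not replace numerical determinations from lattice QCD and sum rules, such as those combined in [20]. Like [1], they cover $q^2\le(m_2-m_1)^2$, which for $\pi$ and $K$ ends before the physical zero-recoil point. We do not claim that the subtraction (14) is unique. It changes $A_0$, $A_2$ and $T_3$, so these three form factors would have to be recalculated before updating the predictions of [15,16].
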